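# The limits of undecidability of the unification and admissibility problems for transitive modal logics with the universal modality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolter and Zakharyaschev proved that unification is undecidable for all logics between $\mathsf K_u$ and $\mathsf{K4}_u$, where $u$ marks the universal modality. We show that it is undecidable, already with one variable, for every normal bimodal logic contained in the logic of transitive frames of width 2 with the universal modality. Width 2 is optimal: unification and admissibility are decidable, even with parameters, for all finitely axiomatisable extensions of $\mathsf{K4.3}_u$. With parameters, we classify all finitely axiomatisable cofinal subframe logics $L$. Both problems are decidable for $L_u$ exactly when, for each $k$, the Hasse diagrams of the finite $k$-generated $L$-frames have bounded tree-width. Otherwise they are undecidable for every normal bimodal logic contained in $L_u$. We also show that parameter-free unification is decidable for $\mathsf{GL}_u$.

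## 1. Introduction

A formula is *unifiable* in a logic $M$ if some substitution turns it into a theorem of $M$. The *unification problem* asks whether a given formula is unifiable. In the version *with parameters*, some atoms are constants that substitutions must leave unchanged. The *admissibility problem* asks whether every substitution that turns the premises of a given rule into theorems does the same to its conclusion. For consistent $M$, a formula $\varphi$ is unifiable exactly when $\varphi/\bot$ is not admissible, so undecidability passes from the first problem to the second.

Both problems are decidable, even with parameters, for $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{GL}$ and many other transitive logics [11, 8]; see also [7]. Wolter and Zakharyaschev [14] discovered that the universal modality changes this: unification is undecidable for every logic between $\mathsf K_u$ and $\mathsf{K4}_u$. Recently Pawlowski [9], using non-transitive frames, proved undecidability for $\mathsf K$ itself, with one variable. On the positive side, admissibility in logics with the universal modality reduces to unification and derivability [12], and parameter-free unification is trivially decidable for logics such as $\mathsf{S4}_u$ [14]. These results leave open where undecidability ends above $\mathsf{K4}_u$.

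*Our first main result (Theorem 2.1) is that unification is undecidable, with one variable and no parameters, for every normal bimodal logic contained in $(\mathsf{K4BW}_2)_u$, where $\mathsf{K4BW}_2$ is the logic of transitive frames of width at most 2.*

This widens the interval of [14] at both ends. The step that removes the axioms for the universal modality adapts Pawlowski's argument.

*Our second result (Theorem 3.3) shows that width 2 is optimal: unification and admissibility, even with parameters, are decidable for every finitely axiomatisable extension of $\mathsf{K4.3}_u$.*

This strengthens the theorem of Zakharyaschev and Alekseev [16] that finitely axiomatisable extensions of $\mathsf{K4.3}$ are decidable. We derive it from a general condition, thinness, which also gives decidability of parameter-free unification for $\mathsf{GL}_u$. That corrects a remark made without proof in Section 2 of the arXiv version of [14].

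*Our third result (Theorem 4.1) is a dichotomy. For a finitely axiomatisable cofinal subframe logic $L$, unification with parameters is decidable for $L_u$ if and only if, for each $k$, the finite $k$-generated $L$-frames have Hasse diagrams of bounded tree-width.*

The criterion is reminiscent of Seese's theorem on monadic theories of graphs [13]. Sections 2, 3 and 4 prove the three results in turn, and Section 5 restates the last one algebraically.

## 2. Unification in modal logics of width two

Our language has variables, parameters, the Boolean connectives, and two boxes $\Box$ and $\forall$ with duals $\Diamond$ and $\exists$. The least normal bimodal logic is $\mathsf K_2$; in it $\forall$ is an ordinary box. For a normal unimodal logic $L$, the logic $L_u$ is the least normal bimodal logic containing $L$, the $\mathsf{S5}$ axioms for $\forall$, and $\forall p\to\Box p$. Logics treat parameters like variables, but unifiers fix them.

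A formula is *ground* if it has no variables, and *basic* if it does not contain $\forall$. A *sentence* is a Boolean combination of formulas $\exists\chi$ with $\chi$ basic.

A *frame* is a non-empty set with a transitive relation $R$ interpreting $\Box$, while $\forall$ ranges over all points. We use the following terms.

- If $xRy$, then $x$ *sees* $y$. It does so *strictly* if $y$ does not see $x$; we then picture $y$ above $x$.
- The *cone* ${\uparrow}x$ consists of $x$ and the points it sees. An *upset* is a union of cones.
- Two points are *comparable* if one lies in the cone of the other. An *antichain* is a set of pairwise incomparable points, and a *chain* is a set linearly ordered by strict seeing.
- A point is *final* if it strictly sees nothing.
- The *width* is the supremum of the sizes of antichains in cones. The logic of frames of width 1 is $\mathsf{K4.3}$.

A *labelled frame* is a frame with a fixed valuation of the parameters. A formula is *valid* in it if it is true everywhere under all valuations of the variables. We often identify formulas with their truth sets.

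**Theorem 2.1.** *Unification, and hence admissibility, is undecidable for every normal bimodal logic contained in $(\mathsf{K4BW}_2)_u$, already for parameter-free formulas with one variable.*

The proof is by reduction from tiling. We first show how to merge finitely many substitutions into one when $\forall$ need not be universal. The next lemma combines the surrogate universal modality of [14, Section 4] with Lemmas 3.7 and 3.11 of [9], which rest on quasi-kernels [4].

**Lemma 2.2.** *From a sentence $\theta(p_1,\dots,p_r)$ and a ground basic formula $\nu$ one can compute a formula $\theta^*(p_0,\dots,p_r)$ with the following properties.*

(a) *If $\theta$ is valid in a labelled frame in which $\nu$ holds at exactly one point, then $\theta^*$ is not unifiable in any logic valid in that frame.*

(b) *If finitely many ground instances $\theta(\xi_{i1},\dots,\xi_{ir})$, $1\le i\le N$, are propositionally inconsistent, then $\theta^*$ has a $\mathsf K_2$-unifier $\sigma$ such that $\sigma(p_0)\to\nu$ and $\sigma(p_j)\to\bigvee_i\xi_{ij}$, for $j\ge1$, are in $\mathsf K_2$.*

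*Proof.* Let $\ell$ bound the modal depth of $\theta$. Put
$$[P]\chi=\forall(\chi\wedge\Box\chi\wedge\dots\wedge\Box^\ell\chi),\qquad [Q]\chi=[P]\forall(\nu\to\chi).$$
In any bimodal Kripke model these are the boxes of two relations $P$ and $Q$. The truth of $\theta$ at $x$ depends on the variables only through their values at $P$-successors of $x$. With $C(\chi)=\chi\wedge[Q]\chi\wedge[Q][Q]\chi$, let
$$\theta^*=\big(\nu\wedge[P]\exists\nu\wedge(C(p_0)\vee C(\neg p_0))\big)\to\neg\theta .$$
In the situation of (a), $\theta^*$ is false at the $\nu$-point under every valuation of the variables. This proves (a).

For (b), consider any bimodal model. Let $\iota(x)$ be the least $i$ such that the $i$th instance fails at $x$, and let the ground formula $\delta_i$ express $\iota=i$. Call $x$ *rising* if it has a $Q$-successor with larger $\iota$. Put $\rho(x)=2N+1-\iota(x)$ for rising $x$, and $\rho(x)=\iota(x)$ otherwise. Every rising point has a $Q$-successor with smaller $\rho$.

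Define a set $G$ by recursion on $\rho$: put $x\in G$ iff no $Q$-successor of $x$ with smaller $\rho$ is in $G$. Since $\rho\le 2N$, one ground formula $\gamma$ defines $G$ in all models. If $x$ has a $Q$-successor with smaller $\rho$, then $x$ disagrees on $\gamma$ with one of its $Q$-successors. Set
$$\sigma(p_0)=\nu\wedge\gamma,\qquad \sigma(p_j)=\bigvee_i\big(\exists(\nu\wedge\delta_i)\wedge\xi_{ij}\big).$$

Suppose the antecedent of $\sigma(\theta^*)$ holds at $x$. Then $\gamma$ is constant on the points reachable from $x$ in at most two $Q$-steps. So neither $x$ nor any of its $Q$-successors is rising, and no $Q$-successor of $x$ has smaller $\rho$. Hence $\iota$ has the same value $i$ at $x$ and at all its $Q$-successors. Every $P$-successor of $x$ satisfies $\exists\nu$, so $\sigma(p_j)$ agrees there with $\xi_{ij}$. Therefore $\sigma(\theta)$ fails at $x$. ∎

A *tile system* is a finite initial segment $T$ of $\mathbb N$ with a set $H\subseteq T^3$. A *tiling* is a map $f:\mathbb Z^2\to T$ such that $(f(i,j),f(i+1,j),f(i,j+1))\in H$ for all $i,j$. Existence of a tiling is undecidable [1]. By compactness, a tiling exists if arbitrarily large squares can be tiled.

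Suppose we are given ground basic formulas $o_1,o_2$, basic formulas $s_1(p),s_2(p)$, and sentences $E_t(p,q)$ for $t\in T$. Put $\mathit{Tile}_t=E_t\wedge\bigwedge_{t'>t}\neg E_{t'}$ and $\mathit{Cell}=\bigvee_t\mathit{Tile}_t$. Let $\theta_T(p,q)$ be the conjunction of $\mathit{Cell}(s_1(o_1),o_2)$ and
$$\mathit{Cell}(p,q)\to\bigvee_{(t,t',t'')\in H}\big(\mathit{Tile}_t(p,q)\wedge\mathit{Tile}_{t'}(s_1(p),q)\wedge\mathit{Tile}_{t''}(s_1(p),s_2(q))\big).$$

**Lemma 2.3.** (a) *If there is no tiling, then finitely many instances $\theta_T(s_1^i(o_1),s_2^j(o_2))$ are propositionally inconsistent.*

(b) *Let $f$ be a tiling. Suppose that in a labelled frame every set $P$ has values $\|P\|_1,\|P\|_2\in\mathbb N\cup\{\infty\}$, with $\|o_l\|_l=0$ and $\|s_l(P)\|_l=\|P\|_l+1$. Suppose also that $\mathit{Tile}_t(P,Q)$ holds iff $\|P\|_1=i+j+1$ and $\|Q\|_2=j$ for some $i,j\in\mathbb N$ with $f(i,j)=t$. Then $\theta_T$ is valid in that frame.*

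*Proof.* Under a truth assignment satisfying all the instances, each pair $(s_1^{i+j+1}(o_1),s_2^j(o_2))$ satisfies exactly one $\mathit{Tile}_t$. These tiles form a tiling of $\mathbb N^2$. So (a) follows by propositional compactness. Part (b) is immediate. ∎

*Proof of Theorem 2.1.* Given a tiling $f$, take points $u,v,a_i,b_i$ and $e^t_{ij}$, for $i,j\in\mathbb N$ and $t\le f(i,j)$. Let $R$ be the transitive closure of
$$v\to v,\quad a_0\to u,\quad b_0\to u,\quad b_0\to v,\quad a_{i+1}\to a_i,\quad b_{i+1}\to b_i,$$
$$e^0_{ij}\to a_{i+j+1},\quad e^0_{ij}\to b_j,\quad e^{t+1}_{ij}\to e^t_{ij}.$$
Every cone is a union of two chains, so the width is 2. The formulas
$$\nu=\Box\bot,\quad \eta=\Diamond\top\wedge\Box\Diamond\top,\quad g_1=\Diamond\nu\wedge\neg\Diamond\eta,\quad g_2=\Diamond\nu\wedge\Diamond\eta\wedge\neg\Diamond g_1,\quad \mu=\Diamond g_1\wedge\Diamond g_2$$
define, respectively, $u$, $v$, the $a_i$, the $b_i$ and the $e^t_{ij}$. Put
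$$o_l=g_l,\qquad s_l(p)=g_l\wedge\Diamond(g_l\wedge p),\qquad \mathit{at}_l(p)=\Diamond(g_l\wedge p)\wedge\neg\Diamond s_l(p),$$
$$E_t(p,q)=\exists\big(\Diamond^t\mu\wedge\mathit{at}_1(p)\wedge\mathit{at}_2(q)\big).$$
Let $\|P\|_1$ be the least $i$ with $a_i\in P$, or $\infty$ if there is none. Define $\|P\|_2$ likewise from the $b_i$. Then $\mathit{at}_1(P)\wedge\mathit{at}_2(Q)$ holds at $e^t_{ij}$ iff $\|P\|_1=i+j+1$ and $\|Q\|_2=j$. So Lemma 2.3(b) applies.

The formula $\varphi_T=\theta_T^*(p\wedge\nu,\,p\wedge g_1,\,p\wedge g_2)$ is computable from the tile system. If there is a tiling, Lemma 2.2(a) shows that $\varphi_T$ is not unifiable in $(\mathsf{K4BW}_2)_u$. If there is none, Lemmas 2.3(a) and 2.2(b) give a $\mathsf K_2$-unifier $\sigma$ of $\theta_T^*$ whose three values imply $\nu$, $g_1$ and $g_2$, respectively. These formulas are pairwise inconsistent in $\mathsf K$. So $p\mapsto\sigma(p_0)\vee\sigma(p_1)\vee\sigma(p_2)$ unifies $\varphi_T$ in $\mathsf K_2$. ∎

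## 3. Unification in thin modal logics

From now on $L$ is a normal extension of $\mathsf{K4}$. We view descriptive frames as Stone spaces, in which the admissible sets are the clopen ones and $R$ is a closed relation [3]. A labelled descriptive frame is *$k$-generated* if every clopen set is defined by a ground basic formula in $k$ fixed parameters. Such a frame is metrisable and has countably many clopen sets. Every $k$-generated descriptive $L$-frame is, up to isomorphism, a generated subframe of the canonical frame $X_L(k)$ for these parameters.

The *letter* of a point is the set of parameters true at it. Its *type* records its letter, whether it is reflexive, and the letters in its cluster. Part (i) below follows by induction on formulas. Part (ii) is due to Fine [6]; see [3, Section 10.4].

**Fact 3.1.** *Let $X$ be a $k$-generated descriptive frame.*

(i) *Points with the same type and the same strict successors coincide. In particular, clusters have at most $2^k$ points, and there are finitely many final points.*

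(ii) *If no cone contains an infinite antichain, then there is no infinite sequence of points each strictly seeing the next.*

**Definition 3.2.** An *$n$-split* is a pair of $n$-element subsets of one cone such that no point of the first is comparable with a point of the second.

An *$n$-cascade* is a sequence $(y_1,C_1),\dots,(y_n,C_n)$ such that:

- $C_i$ is an $n$-element chain, and $C_i\cup\{y_i\}$ lies in some cone;
- $y_i$ is incomparable with every point of $C_i$;
- every point of $C_{i+1}\cup\{y_{i+1}\}$ sees every point of $C_i$.

The logic $L$ is *$k$-thin* if, for some $n$, the frame $X_L(k)$ has no $n$-split and no $n$-cascade. It is *thin* if it is $k$-thin for all $k$.

The canonical frames of $\mathsf{K4.3}$ have width 1, so $\mathsf{K4.3}$ is thin. In $\mathsf{GL}$, ground parameter-free formulas are equivalent to Boolean combinations of the $\Box^j\bot$. So $X_{\mathsf{GL}}(0)$ is a chain and $\mathsf{GL}$ is $0$-thin.

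**Theorem 3.3.** *Let $M\supseteq L_u$ be a finitely axiomatisable normal bimodal logic. If $L$ is $k$-thin, then unification with $k$ parameters is decidable for $M$. If $L$ is thin, then unification and admissibility with parameters are decidable for $M$.*

*In particular, the latter holds for all finitely axiomatisable $M\supseteq\mathsf{K4.3}_u$, and parameter-free unification is decidable for $\mathsf{GL}_u$.*

Unifiability in $M$ is recursively enumerable, so our task is to enumerate the non-unifiable formulas. We shall show that non-unifiability is always witnessed by a general frame that can be described in monadic second-order logic (MSO) over a countable tree.

Let the parameter-free formula $\chi$ axiomatise $M$, let $\varphi$ have $k$ parameters, and put $\theta=\chi\wedge\exists\neg\varphi$. The first lemma uses the familiar gluing argument for discriminator varieties [2, 14] and does not need thinness. In a labelled general frame, all atoms take admissible values.

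**Lemma 3.4.** *The formula $\varphi$ is not unifiable in $M$ iff $\theta$ is valid in some labelled general frame. In that case $\theta$ is valid in a $k$-generated descriptive $L$-frame.*

*Proof.* A frame validating $\theta$ validates $M$ and refutes every instance of $\varphi$.

Conversely, let $\varphi$ be non-unifiable, and consider ground formulas in its parameters. Suppose $\bigvee_{i\le N}\forall\sigma_i(\varphi)\in M$ for some ground substitutions $\sigma_i$. Put $\delta_i=\forall\sigma_i(\varphi)\wedge\bigwedge_{j<i}\neg\forall\sigma_j(\varphi)$. Then $p\mapsto\bigvee_i(\delta_i\wedge\sigma_i(p))$ unifies $\varphi$, a contradiction.

So the formulas $\exists\neg\sigma(\varphi)$, for ground $\sigma$, all lie in one maximal $M$-consistent set of ground formulas. The points $\forall$-accessible from this set in the canonical frame form a descriptive frame on which $\forall$ is universal. There every ground formula is equivalent to a basic one, and all ground instances of $\theta$ hold. ∎

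Now fix a $k$-generated descriptive frame $X$ with no $n$-split and no $n$-cascade. Antichains in its cones have fewer than $2n$ points. By Fact 3.1(ii), every point $x$ has a *depth* $d(x)$, the least ordinal exceeding the depths of its strict successors. A cone has fewer than $2n2^k$ points of each depth.

A point of depth $\alpha$ sees points of all smaller depths. By compactness of products of finite sets, every $z$ therefore has a *spine*: a chain $(z_\delta)_{\delta\le d(z)}$ ending in $z$, with $d(z_\delta)=\delta$. We use two observations.

(O1) If $d(y)\le d(w)$ and $y\notin{\uparrow}w$, then $y$ and $w$ are incomparable.

(O2) If $x$ and $z$ lie in one cone, $d(z)\ge\delta+n$ and $d(x)\ge\delta+2n$, then $x$ sees $z_\delta$.

For (O2), note that $\{z_\delta,\dots,z_{\delta+n-1}\}$ and $\{x_{\delta+n},\dots,x_{\delta+2n-1}\}$ do not form a split. By comparing depths, a point of the second set sees a point of the first.

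We decompose $X$ into a tree of *nodes*. The only node of depth $0$ is $X$. If $K$ is a node of depth $\alpha$, let $\operatorname{top}K$ be the set of its points of depth $\alpha$. The *children* of $K$ are the connected components of $K\setminus\operatorname{top}K$ under comparability. A node of limit depth $\lambda$ is a non-empty intersection of nested nodes, one of each depth below $\lambda$.

By induction, the nodes of depth $\alpha$ partition the points of depth at least $\alpha$, and points of different such nodes are incomparable. Let $S(K)$ be the closed set of points seen by all points of $K$. Let $\partial K$ be the set of points outside $K$ seen by some, but not all, points of $K$.

**Lemma 3.5.** *There is $m$, depending only on $n$ and $k$, such that $|\operatorname{top}K\cup\partial K|\le m$ for every node $K$.*

*Proof.* Put $c=3n(n+1)$, and first let $K$ have depth $\beta+c$. Then $K$ is connected.

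**Claim 1.** *$S(K)$ contains a point of depth at least $\beta$.*

Suppose not. Put $\beta_i=\beta+3ni$ and choose $x^0\in K$. Given $x^{i-1}\in K$, where $1\le i\le n$, let $y_i$ be the point of depth $\beta_i$ on its spine. Since $y_i\notin S(K)$ and $K$ is connected, some point of $K$ sees both $y_i$ and a point $x^i\in K$ that does not see $y_i$. Let $C_i$ consist of the points of depths $\beta_i,\dots,\beta_i+n-1$ on the spine of $x^i$.

By (O1), $y_i$ is incomparable with the points of $C_i$. For $i>1$, the point $y_i$ sees $C_{i-1}$. So does every point of $C_i$, by (O2) with $z=y_i$ and $\delta=\beta_{i-1}+n$. We have built an $n$-cascade, a contradiction.

**Claim 2.** *The size of $\partial K$ is bounded in terms of $n$ and $k$.*

Take $z\in S(K)$ with $d(z)\ge\beta$. Let $D$ be the set of points of depth below $\beta+c$ that lie in a cone together with $z$. This is an upset containing $\partial K$. Call $\delta<\beta+c$ *special* if either $\delta+n>\beta$, or else some point of $D$ of depth $\delta$ is not seen by $z_{\delta+n}$.

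At most $n+c$ ordinals are special for the first reason. At most $3n^2$ are special for the second. Otherwise we could choose such ordinals $\delta_1,\dots,\delta_n$ with $\delta_{i+1}\ge\delta_i+3n$. By (O1) and (O2), their witnesses $y_i$ and the chains $\{z_{\delta_i},\dots,z_{\delta_i+n-1}\}$ would form an $n$-cascade.

The points of $D$ of a non-special depth $\delta$ are seen by $z$. So there are fewer than $2n2^k$ of them, and none is in $\partial K$. By (O2), they are also seen by every point of $D$ of depth at least $\delta+3n+c$.

Thus, by Fact 3.1(i), a point of $D$ of depth $\gamma$ is determined by its type and by what it sees at boundedly many smaller depths: the special ones, and those $\delta$ with $\delta<\gamma<\delta+3n+c$. Induction along the boundedly many special depths now bounds the number of points of $D$ at each of them. This proves Claim 2.

Now let $K$ be arbitrary. By Fact 3.1(i), $|\operatorname{top}K|$ is at most $2^{|\partial K|}$ times the number of types. A child $K'$ of $K$ has $\partial K'\subseteq\operatorname{top}K\cup\partial K$. If $K$ has limit depth, every finite subset of $\partial K$ lies in $\partial K'$ for all sufficiently deep proper ancestors $K'$. So the bound of Claim 2 holds at limit depths too, and $\partial X=\emptyset$. Every remaining node lies fewer than $c$ steps below a node of depth $0$ or of limit depth. The lemma follows. ∎

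Every node is closed, since it consists of its finite top and the points that see a point of that top. By Fact 3.1(i), every node has finitely many children. For the same reason there is a number $s$ such that a node of depth $\alpha$ has at most $s$ points of depth at most $\alpha+m$.

A *path* is a chain of nodes $\pi=(K_\beta)_{\beta<\xi}$ closed under ancestors. It is countable, being a strictly decreasing sequence of closed sets in a second countable space. Its *body* $Y_\pi=\bigcup_\beta\operatorname{top}K_\beta$ is an upset. By compactness, $K_\lambda=\bigcap_{\beta<\lambda}K_\beta$ is a node for every limit $\lambda\le\xi$.

Let $\mathcal T$ be a non-empty set of nodes closed under ancestors, and let $Y$ be the union of their tops. Call $Z\subseteq Y$ *tame* if, for every path $\pi$ in $\mathcal T$, it agrees on $Y_\pi$ with some clopen set. Since bodies are upsets, the tame sets make $Y$ a labelled general frame.

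**Lemma 3.6.** *There is a countable $\mathcal T$ such that every formula valid in $X$ is valid in this general frame $Y$.*

*Proof.* A *task* consists of basic formulas $\psi_0,\dots,\psi_r$ and points $w_1,\dots,w_r$. A valuation *meets* the task on a set $Z$ if $\psi_0$ holds throughout $Z$, and $\psi_j$ holds at $w_j$ whenever $w_j\in Z$. The task is *hard* if no clopen valuation meets it on $X$.

Suppose a tame valuation refutes in $Y$ a formula valid in $X$. Replace its $\forall$-subformulas by their truth values, from the inside out, and record the universal and existential facts used. We obtain a hard task, with points in $Y$, that the valuation meets on $Y$. We shall choose $\mathcal T$ so that this cannot happen.

Fix a hard task and a clopen valuation $\tau$ of its variables. Let $A(K)$ be the union of the tops of the proper ancestors of $K$. Call $K$ *$\tau$-bad* if no clopen valuation agreeing with $\tau$ on $A(K)$ meets the task on $K$. The root is $\tau$-bad.

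**Claim 1.** *If $K$ is $\tau$-bad and $\tau$ meets the task on $\operatorname{top}K$, then some child of $K$ is $\tau$-bad.*

Otherwise, take witnessing valuations $\sigma_i$ for the children $K_i$. They all agree with $\tau$ on $A(K)\cup\operatorname{top}K$, and hence on its closure $F$. The valuation equal to $\tau$ on $F$ and to $\sigma_i$ on $K_i$ is well defined and continuous on a finite union of closed sets. So it extends to a clopen valuation. Points of $K_i$ see only points of $F\cup K_i$, so the extension meets the task on $K$, a contradiction.

**Claim 2.** *A limit node whose proper ancestors are $\tau$-bad is $\tau$-bad.*

Indeed, the set on which a clopen valuation fails the task is closed. If it misses the limit node, then by compactness it misses a proper ancestor.

Order the children of each node. The *$\tau$-run* starts at the root and takes intersections at limits. It passes to the first $\tau$-bad child as long as $\tau$ meets the task on the top of the current node. The run is a path, so it ends. Choose a countable $\mathcal T$ containing the root and all $\tau$-runs, for all clopen $\tau$ and all hard tasks with points in $Y$. A countable closure process gives such a set.

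Suppose a tame valuation $v$ meets such a task on $Y$. We define nodes $K_\beta\in\mathcal T$ for all ordinals $\beta$, with this property: whenever a clopen $\tau$ agrees with $v$ on the body of $(K_\gamma)_{\gamma<\beta}$, the $\tau$-run begins with $(K_\gamma)_{\gamma\le\beta}$.

Given $(K_\gamma)_{\gamma<\beta}$, tameness provides such a $\tau$. By induction its run begins with these nodes. Since their body is an upset, $\tau$ meets the task on it, so the run has a node $K_\beta\in\mathcal T$ of depth $\beta$. This node is independent of $\tau$, because $\tau$-badness of a node $K$ depends only on the restriction of $\tau$ to $A(K)$.

We have obtained paths of arbitrary length, which is absurd. ∎

**Lemma 3.7.** *One can compute from $k,m,s$ a finite alphabet and MSO formulas that define, in a suitable labelling of the tree $(\mathcal T,\supseteq)$, the labelled frame $Y$ and its tame sets.*

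*Proof.* By recursion on depth, number the points of $Y$ by $1,\dots,m$ so that the points of each $\operatorname{top}K\cup\partial K$ get distinct numbers. This is possible because, for $K\ne X$, the set $\partial K$ lies in $\operatorname{top}K'\cup\partial K'$ for some proper ancestor $K'$. Represent a point by its number and the node whose top contains it.

Say that $K$ *inherits* $y$ if $y\in\operatorname{top}K'$ for a proper ancestor $K'$, and $y\in\partial K''$ for all $K''$ strictly between $K'$ and $K$. Inherited points have distinct numbers. Let the label of $K$ describe $\operatorname{top}K$ with its numbers, letters and relation. For the number of each inherited $y$, let it also record whether $y$ is in $S(K)$, in $\partial K$, or in neither, and which points of $\operatorname{top}K$ see $y$.

To determine whether $x$ sees a point $y$ of smaller depth, follow the number of $y$ from the node of $y$ towards that of $x$. Stop when $y$ is not in the boundary or the node of $x$ is reached. The label there gives the answer. Thus $R$ is definable.

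We turn to tameness.

**Claim 1.** *Let $(K_\beta)$ be a path. If points $y_i\in\operatorname{top}K_{\beta_i}$ converge to $y$, and the $\beta_i$ strictly increase with supremum $\lambda$, then $y\in K_\lambda$ and $d(y)\le\lambda+m$.*

Nodes are closed, so $y\in K_\lambda$. The set ${\uparrow}y_i\setminus S(K_\lambda)$ lies in $\operatorname{top}K_{\beta_i}\cup\partial K_{\beta_i}$, so it has at most $m$ points. Having $m+1$ points of one's cone outside a given closed set is an open condition. Hence $|{\uparrow}y\setminus S(K_\lambda)|\le m$. Points of $S(K_\lambda)$ have depth at most $\lambda$, and the claim follows.

Call a path $\pi$ in $\mathcal T$ *critical* if its length lies between $\lambda$ and $\lambda+m+1$ for some limit $\lambda$. Two sets agree *eventually* on such a path if they agree on $Y_\pi\cap K_\beta$ for some $\beta<\lambda$. Both notions are MSO-definable. Let $\mathcal A_\pi$ consist of the subsets of $Y_\pi$ that eventually agree with a clopen set.

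**Claim 2.** *A set $Z$ is tame iff $Z\cap Y_\pi\in\mathcal A_\pi$ for every critical $\pi$.*

Necessity is clear. If $Z$ is not tame, then for some path $\pi$ a sequence in $Y_\pi\cap Z$ and a sequence in $Y_\pi\setminus Z$ converge to the same point $y$. Tops are finite, so we may assume that each sequence is constant or has strictly increasing depths. They are not both constant.

By Claim 1, the supremum $\lambda$ of the increasing depths is determined by $y$. Cut $\pi$ to length at most $\lambda+m+1$. On this critical path, the two sequences prevent any clopen set from eventually agreeing with $Z$.

**Claim 3.** *The family $\mathcal A_\pi$ is closed under $\Diamond$, computed in $Y_\pi$.*

Let $Z\subseteq Y_\pi$ agree with a clopen $U$ on $Y_\pi\cap K$, where $K=K_\beta$. If $Z$ meets $S(K)$, then $\Diamond Z$ contains $Y_\pi\cap K$.

Otherwise $U\cap K$ misses $S(K)$, since $S(K)\subseteq Y_\pi$. So the closed sets
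$$(U\cap K)\cup(Z\cap\partial K)\quad\text{and}\quad (K\setminus U)\cup S(K)\cup(\partial K\setminus Z)$$
are disjoint. Choose a clopen $U'$ containing the first and missing the second. Then $\Diamond U'$ agrees with $\Diamond Z$ on $Y_\pi\cap K$. This proves Claim 3.

For a partition $\mathcal P$ of $Y_\pi$ into at most $s$ classes, let $\mathcal A(\mathcal P)$ consist of the subsets of $Y_\pi$ that eventually agree with a union of classes. Call $\mathcal P$ *stable* if $\mathcal A(\mathcal P)$ contains the truth sets of the parameters and is closed under $\Diamond$. Since $X$ is generated by the parameters, $\mathcal A_\pi\subseteq\mathcal A(\mathcal P)$ for every stable $\mathcal P$.

Equality holds for some stable $\mathcal P$. To see this, let $D=\{y\in K_\lambda: d(y)\le\lambda+m\}$, and partition $X$ into clopen sets each containing exactly one point of $D$. Every clopen set agrees on $D$ with a union of classes. By Claim 1 and compactness, a clopen set missing $D$ is eventually empty on $\pi$. So the induced partition has $\mathcal A(\mathcal P)=\mathcal A_\pi$, and it is stable by Claim 3.

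Thus $\mathcal A_\pi$ is the intersection of the families $\mathcal A(\mathcal P)$ over stable $\mathcal P$. This is MSO-definable, and Claim 2 completes the proof. ∎

*Proof of Theorem 3.3.* Order the non-empty finite sequences of rationals by putting $wq\preceq wq'w'$ iff $q\le q'$, where $q,q'\in\mathbb Q$ and $w,w'$ are possibly empty sequences. Coding rationals by binary words and separating them by a third letter interprets this order in the full ternary tree. So its MSO theory is decidable by Rabin's theorem [10].

Every countable $\mathcal T$ embeds in this order. Enumerate its nodes, starting with the root, which is sent to a sequence of length one. At stage $j$, consider the $j$th node and its ancestors. Those not yet placed form a countable chain. If this chain is non-empty, it immediately follows a placed node, because limit nodes are determined by their proper ancestors. If that node has image $w$, map the chain increasingly into $\{wjq:q\in\mathbb Q\}$.

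For each pair $m,s$, we can therefore decide whether there is a labelled suborder in which the formulas of Lemma 3.7 define a labelled general frame validating $\theta$. Here we require explicitly that the relation be transitive, and that the defined family of sets contain the parameters and be closed under the Boolean operations and $\Diamond$.

A positive answer implies that $\varphi$ is not unifiable, by Lemma 3.4. Conversely, if $\varphi$ is not unifiable and $L$ is $k$-thin, Lemmas 3.4–3.7 give a positive answer for some $m,s$. Searching in parallel for a unifier and for such a pair decides unifiability. This algorithm does not need to know $n$, so for thin $L$ it handles all $k$ at once.

Finally, let $L$ be thin. Then $M$ is decidable, as we can treat all atoms as parameters. A rule whose premises have conjunction $\varphi$ and whose conclusion is $\psi$ is admissible iff $\varphi$ is not unifiable or $\forall\varphi\to\psi\in M$ (cf. [2, 12]). For the non-trivial direction, if $\tau$ unifies $\varphi$, then so does
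$$\sigma(p)=(\forall\varphi\wedge p)\vee(\neg\forall\varphi\wedge\tau(p)),$$
and $\forall\varphi\to(\sigma(\psi)\leftrightarrow\psi)\in M$. ∎

## 4. Unification in cofinal subframe logics

A set $Z$ is *cofinal* if every point seen from $Z$ has a point of $Z$ in its cone. A *cofinal subframe logic* is a normal extension of $\mathsf{K4}$ whose general frames are closed under restriction to admissible cofinal sets. All such logics have the finite model property [15, 3]. They include $\mathsf{K4}$, $\mathsf{S4}$, $\mathsf{GL}$, $\mathsf{Grz}$, $\mathsf{S4.1}$, $\mathsf{S4.2}$, and their restrictions to bounded width or depth.

The *Hasse diagram* of a finite frame is the graph joining $x$ to $y$ when $x$ strictly sees $y$ and no point lies strictly between them.

**Theorem 4.1.** *For a finitely axiomatisable cofinal subframe logic $L$, the following are equivalent:*

1. *unification with parameters is decidable for $L_u$;*
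2. *admissibility with parameters is decidable for $L_u$;*
3. *$L$ is thin;*
4. *for each $k$, the Hasse diagrams of the finite $k$-generated $L$-frames have bounded tree-width.*

*If these conditions fail, both problems are undecidable for every normal bimodal logic contained in $L_u$.*

If $L$ is thin, Theorem 3.3 gives (1) and (2). For (4), take the tree of nodes of a finite frame. Let the bag of $K$ consist of $\operatorname{top}K$, $\partial K$, and the lowest points of $S(K)\setminus K$. It has at most $m+2n2^k$ points. It contains every point immediately above a point of $\operatorname{top}K$. Also, each of its points outside $K$ belongs to the bag of the parent of $K$. So this is a tree decomposition.

For the rest of the proof, suppose that $L$ is not $k$-thin, and put $X=X_L(k)$. The *colour* of a point records whether it is reflexive and which final points it sees. There are finitely many colours.

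A *sample* is a finite subset of a cone ${\uparrow}r$ that contains $r$ and all final points of the cone and is, as a Kripke frame, an $L$-frame. Finite cones are samples. A subset of a sample that retains its final points is again an $L$-frame.

**Lemma 4.2.** *One of the following holds.*

(V) *For every $n$, some sample contains an $n$-split consisting of two monochromatic chains.*

(P) *For every $n$, some sample contains a monochromatic chain of $2n$ points, and a point that sees the upper $n$ of them and is incomparable with the lower $n$.*

(A) *Finite cones of $X$ contain arbitrarily large antichains.*

*Proof.* Suppose first that $X$ has $n$-splits for all $n$. Comparability is a closed relation. So the points of a split have disjoint clopen neighbourhoods such that any choice of points from them is again a split. By the finite model property, some finite cone meets all these neighbourhoods. Since clusters are bounded, Ramsey's theorem gives (V) or (A).

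Otherwise $X$ has finite width and has $n$-cascades for all $n$. Call a point *isolated* if it is isolated in every cone containing it.

**Claim.** *If $O$ is relatively open in a cone, $x\in O$, and $x$ strictly sees no point of $O$, then $x$ is isolated.*

Suppose distinct points $x_i$ of some cone converge to $x$. By Ramsey's theorem and Fact 3.1, we may assume that $x_{i+1}$ strictly sees $x_i$. Since $R$ is closed, $x$ strictly sees every $x_i$. So the $x_i$ lie in ${\uparrow}x$, and almost all lie in $O$, a contradiction.

By the claim and Fact 3.1(ii), final points are isolated. Moreover, for every point $x$ of a relatively open subset $O$ of a cone, $O\cap{\uparrow}x$ contains an isolated point.

Take a cascade, with $C_i\cup\{y_i\}\subseteq{\uparrow}r_i$. The union of the $C_i$ is a chain, and we replace its points from the top down. Replace $x\in C_i$ by an isolated point of ${\uparrow}x$ that is incomparable with $y_i$ and strictly sees the previous replacement, if any. These conditions hold of $x$. They are open in ${\uparrow}r_i$, because the previous replacement is isolated. We obtain a cascade whose chains consist of isolated points.

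If the cascade is large enough, there are $i<j$ such that $C_i$ and $C_j$ each contain $n$ points of one and the same colour. The point $y_j$ sees the former points and is incomparable with the latter. This condition is open in ${\uparrow}r_j$, so some isolated $y\in{\uparrow}r_j$ satisfies it. Likewise, some isolated $r\in{\uparrow}r_j$ has $y$ and the $2n$ chosen points in its cone.

These points, together with $r$ and the final points of ${\uparrow}r$, form a finite clopen cofinal subset of ${\uparrow}r$. It is a sample, and (P) holds. ∎

**Lemma 4.3.** *From a tile system one can compute a sentence $\theta_T$ with the following properties. If there is no tiling, finitely many ground instances of $\theta_T$ are propositionally inconsistent. If there is a tiling, $\theta_T$ is valid in some labelled Kripke frame for $L$.*

*Proof.* In describing frames, we let $f$ be a tiling. The sentences will not depend on $f$.

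*Case 1: (V) or (P) holds.* We may assume that the chains contain no final points. We may also assume that the colours of the root, of the chains, and of the extra point in (P) do not depend on $n$. Let $Z$ be the set of final points seen by the root.

For (V), add to $Z$ two incomparable chains $(a_i)$ and $(b_i)$, each descending as $i\in\mathbb N$ grows. Add also points $e_{ij}$ seeing $a_{i+j+1}$ and $b_j$.

For (P), add one such chain $(a_i)$, points $y_j$ seeing $a_j$, and points $e_{ij}$ seeing $a_{i+j+1}$ and $y_j$. In this case put $b_i=a_i$.

Give the new points the corresponding colours, with $e_{ij}$ coloured as the root, and take the transitive closure. The cone of each $e_{ij}$ is isomorphic to a subset of a sample containing its final points. These cones cover the frame, so it is an $L$-frame.

Let parameters $g_1^0,g_1^1$ mark the even and odd $a_i$, and let $g_2^0,g_2^1$ mark the even and odd $b_i$. Let $\mathit{side}$ mark the $y_j$, and let $\mathit{tile}_t$ mark the $e_{ij}$ with $f(i,j)=t$. Put
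$$o_l=g_l=g_l^0\vee g_l^1,\qquad s_l(p)=(g_l^0\wedge\Diamond(g_l^1\wedge p))\vee(g_l^1\wedge\Diamond(g_l^0\wedge p)).$$
Define $\mathit{at}_l$ and $\|\cdot\|_l$ as in Section 2. For (V) and (P), respectively, let $E_t(p,q)$ be
$$\exists(\mathit{tile}_t\wedge\mathit{at}_1(p)\wedge\mathit{at}_2(q))\quad\text{and}\quad\exists\big(\mathit{tile}_t\wedge\mathit{at}_1(p)\wedge\Diamond(\mathit{side}\wedge\mathit{at}_2(q))\big).$$
Lemma 2.3 now applies.

*Case 2: (V) and (P) fail, so (A) holds.* We first extract an array, by the standard argument for unavoidable submatrices (cf. [5]).

Take a very large antichain of points of one type in a finite cone. By Fact 3.1(i), their sets of strict successors differ. Choose a point $y_1$ strictly seen by some but not all of them. This divides the antichain into two parts. Choose $x_1$ in the smaller part and repeat within the larger.

By Ramsey's theorem, along a long subsequence the truth of "$x_i$ strictly sees $y_{i'}$" depends only on the order relation between $i$ and $i'$. By construction it is not constant. We may also make the subsequence monotone in any given ordering of the antichain. The $y_i$ are distinct, and we may assume that they are non-final and form an antichain or a monochromatic chain.

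Suppose they form a chain. The $x_i$ strictly see pairwise distinct upper segments of it, so one of them strictly sees about half of it. All points of the chain, except possibly the lowest, are strictly seen by some $x_{i'}$. As the $x_i$ form an antichain, none of these points has any $x_i$ in its cone. So arbitrarily long chains of this kind would give (P).

Hence the $y_i$ form an antichain. We repeat the construction with them, restricting the earlier rows to the surviving indices. This yields any number of rows of any length. After shifting the indices of upper rows by one where necessary, each non-constant order pattern becomes one of $=,\ne,\ge,<$.

König's lemma now gives a frame consisting of a root, a finite set $Z$ of final points, and points $x(i,j)$ for $i\in\mathbb Z$, $j\in\mathbb N$, with these properties:

- every finite subframe containing $Z$ is isomorphic to a subset of a finite cone of $X$ containing that cone's final points;
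- each row $W_j=\{x(i,j):i\in\mathbb Z\}$ is an antichain;
- $x(i,j+1)$ strictly sees $x(i',j)$ iff $i\bowtie_j i'$, where $\bowtie_j$ is one of $=,\ne,\ge,<$.

Every point of $W_{j+1}$ strictly sees a point of $W_j$, and every point of $W_j$ is strictly seen from $W_{j+1}$. Since rows are antichains, no point equals or sees a point of a later row.

There is $h\ge1$ such that every point of $W_{j+h}$ sees all of $W_j$, for all $j$. Indeed, suppose $x\in W_{j+2n}$ does not see $y\in W_j$. Then a chain going up from $x$ through $n$ rows and a chain going down from $y$ through $n$ rows form an $n$-split. As (V) fails, $n$ is bounded.

Delete the root. For each row and each two of its points whose column indices differ by at least 2, add a *pair point*. It sees $Z$ and the cones of those two points, and it is reflexive iff the root was.

The result is an $L$-frame. Each cone has finite depth and finite clusters. So, by selecting witnesses for diamonds, any refutation in the cone of a pair point restricts to a finite subframe containing $Z$. Such a subframe is an $L$-frame.

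Introduce parameters as follows:

- $\rho_j$ marks the rows congruent to $j$ modulo $2h$, and $\kappa_i$ the columns congruent to $i$ modulo $3$;
- $\mathit{pair}$ marks the pair points;
- $m_0$ and $m_1$ mark the points $x(j,j)$ and $x(j+1,j)$, respectively;
- $\mathit{pos}$ marks the rows $W_{j+1}$ for which $\bowtie_j$ is $=$ or $\ge$;
- $\mathit{tile}_t$ marks the $x(i,j)$ with $f(i,j)=t$.

Put
$$\mathit{Clock}(z)=\exists z\wedge\bigvee_j\forall(z\to\rho_j),\qquad s(z)=\bigvee_j(\rho_{j+1}\wedge\Diamond(\rho_j\wedge z)),$$
$$J(z)=\bigvee_j(\rho_{j+h}\wedge\Diamond(\rho_j\wedge z)),\qquad \mathit{row}(z)=J(z)\wedge\neg J(J(J(z))).$$
Suppose $z$ satisfies $\mathit{Clock}$ and first meets row $j$. Then $s(z)$ satisfies $\mathit{Clock}$ and first meets row $j+1$. Also $J(z)=W_{j+h}\cup W_{j+3h}\cup\cdots$, so $\mathit{row}(z)=W_{j+h}$.

Let $\mathit{Adj}(z,p,q)$ be the conjunction of $\mathit{Clock}(z)\wedge\exists p\wedge\exists q$ with
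$$\bigvee_i\forall\big((p\to\mathit{row}(z)\wedge\kappa_i)\wedge(q\to\mathit{row}(z)\wedge\kappa_{i+1})\big)\quad\text{and}\quad\neg\exists\big(\mathit{pair}\wedge\Diamond p\wedge\Diamond q\wedge\neg\Diamond\mathit{row}(s(z))\big).$$
The pair points that see a point of a given row but none of the next are exactly those added for that row. So, for a clock $z$ with $\mathit{row}(z)=W_j$, the sentence $\mathit{Adj}(z,p,q)$ holds iff $p=\{x(i,j)\}$ and $q=\{x(i+1,j)\}$ for some $i$. In that case, checking the four patterns shows that
$$\mathit{dn}(z,p,q)=\mathit{row}(s(z))\wedge(\Diamond p\leftrightarrow\mathit{pos})\wedge(\Diamond q\leftrightarrow\neg\mathit{pos})$$
defines $\{x(i,j+1)\}$.

Put $u_l(z)=\mathit{row}(z)\wedge m_l$, and form $\mathit{Tile}_t(p)$ from $E_t(p)=\exists(p\wedge\mathit{tile}_t)$ as before. Let $\theta_T$ be the conjunction of the following sentences, all of which are valid in our frame:
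$$\mathit{Clock}(\rho_0),\qquad \mathit{Clock}(z)\to\mathit{Clock}(s(z)),$$
$$\mathit{Clock}(z)\to\mathit{Adj}(z,u_0(z),u_1(z))\wedge\mathit{Adj}\big(s(z),\mathit{dn}(z,u_0(z),u_1(z)),u_0(s(z))\big),$$
$$\mathit{Adj}(z,p,q)\wedge\mathit{Adj}(z,q,q')\to\mathit{Adj}\big(s(z),\mathit{dn}(z,p,q),\mathit{dn}(z,q,q')\big),$$
$$\mathit{Adj}(z,p,q)\to\bigvee_{(t,t',t'')\in H}\big(\mathit{Tile}_t(p)\wedge\mathit{Tile}_{t'}(q)\wedge\mathit{Tile}_{t''}(\mathit{dn}(z,p,q))\big).$$

Define ground formulas $z_j=s^j(\rho_0)$ and
$$\xi_{j,j}=u_0(z_j),\qquad \xi_{j+1,j}=u_1(z_j),\qquad \xi_{i,j+1}=\mathit{dn}(z_j,\xi_{i,j},\xi_{i+1,j})\quad(0\le i\le j).$$
By induction on $j$, the ground instances of $\theta_T$ propositionally imply $\mathit{Adj}(z_j,\xi_{i,j},\xi_{i+1,j})$ for $0\le i\le j$. So a truth assignment satisfying all of them tiles the region $0\le i\le j$, which contains arbitrarily large squares. If there is no tiling, propositional compactness gives finitely many inconsistent instances. ∎

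*Completion of the proof of Theorem 4.1.* Apply Lemma 2.2 to $\theta_T$, with $\nu$ a new parameter marking a single point. If there is no tiling, $\theta_T^*$ is unifiable in $\mathsf K_2$. If there is one, it is not unifiable in $L_u$. This refutes (1) and (2) and proves the last assertion.

It remains to refute (4). Under (V) or (P), take the frame of Case 1 for a single tile, with extra parameters naming the points of $Z$. Its points are distinguished by ground formulas in a fixed finite set of parameters. The Hasse diagrams of its finite generated subframes contain subdivisions of arbitrarily large complete bipartite graphs, with the $e_{ij}$ as subdividing vertices.

Under (A), take a finite cone with a large antichain of non-final points. Add a pair point, marked by one new parameter, for each two points of the antichain. The result is a $(k+1)$-generated $L$-frame whose Hasse diagram contains a subdivision of a large complete graph. In both cases the tree-width is unbounded. ∎

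For example, consider a root below two long incomparable chains with a common final point. Take all points reflexive or all irreflexive, and mark each chain alternately by two parameters of its own. Such frames give arbitrarily large splits with a fixed number of parameters. So unification with parameters is undecidable for $\mathsf{S4}_u$, $\mathsf{S4.1}_u$, $\mathsf{S4.2}_u$, $\mathsf{Grz}_u$ and $\mathsf{GL}_u$. By Theorem 3.3, it is decidable for $\mathsf{S4.3}_u$, $\mathsf{Grz.3}_u$ and $\mathsf{GL.3}_u$.

## 5. Unification modulo equational theories

Unification with parameters in $L_u$ is equational unification with constants for the corresponding variety. It can also be described using the unimodal algebras for $L$ alone.

Let $\Phi(\bar c,\bar p)$ be a quantifier-free first-order formula of the language of modal algebras. Replacing each equation $t=t'$ by $\forall(t\leftrightarrow t')$ gives a modal sentence $\Phi'$. By Lemma 3.4, the first-order statement "for all $\bar c$ there are $\bar p$ such that $\Phi$" holds in every non-trivial $L$-algebra iff $\Phi'$ is unifiable in $L_u$ with parameters $\bar c$. Conversely, every formula $\forall\varphi$ is effectively equivalent in $L_u$ to some $\Phi'$. Theorem 4.1 therefore gives the following.

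**Theorem 5.1.** *Let $L$ be a finitely axiomatisable cofinal subframe logic. The $\forall\exists$-theory of the non-trivial $L$-algebras is decidable iff $L$ is thin. In particular, it is undecidable for closure algebras and decidable for $\mathsf{S4.3}$-algebras.*

## 6. Conclusion

Undecidability of unification extends from the least normal bimodal logic up to width 2, and one variable suffices. It disappears for finitely axiomatisable logics of width 1 with the universal modality. With parameters, bounded tree-width is the exact boundary among finitely axiomatisable cofinal subframe logics.

We have not classified all these logics for the parameter-free problem. Theorem 3.3 shows that $0$-thinness is sufficient for decidability, but the converse argument in Section 4 uses additional parameters. We also leave open the complexity of the decidable cases, for which our algorithm gives no explicit bound.
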